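# Extended states on "small-world" lattices at any density of shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplacian on a "small-world" lattice, a regular lattice joined to a random graph of mean degree $q$, is studied without approximation. The whole band of the regular lattice is proved to belong to the absolutely continuous spectrum of the infinite system, for every $q>0$, every range of the lattice bonds and every dimension. This includes the pseudo-gap, where the effective medium approximation finds no states. Outside a non-random set of measure zero, the spectrum in the band is purely absolutely continuous and all moments of the resolvent are finite. In large finite samples, every window of the band contains a positive fraction of eigenmodes with vanishing inverse participation ratio. The proof rests on a sum rule that plane waves impose on the currents through the shortcuts.

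PACS numbers: 71.23.An, 72.15.Rn, 89.75.Hc

## I. Introduction

Long-range bonds added at random to a lattice have two opposite effects on waves. They scatter them, which favours localization, and they open exponentially many escape routes, which opposes it. Small-world lattices [1–3] are the simplest setting for this competition.

Monasson [2] studied their Laplacian for a ring with $2K$ neighbours per site. Diagonalizations, together with effective medium and single defect approximations, indicated three regions: a pseudo-gap of very low density near zero, extended states in the centre, and localized states at large eigenvalues. Whether the features of the pure lattice also survive in higher dimension was left open. Later work computed the density of states by replica and mean-field methods [4]. Rigorous results concern local limits and limiting eigenvalue distributions [5]. To our knowledge, no proof of extended states in this model has been published for any $q>0$.

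On trees, the stability analysis of Abou-Chacra, Thouless and Anderson [6] has two kinds of rigorous counterparts. The first is perturbative, and covers weak potentials [7] and random trees whose degrees fluctuate little [8]. It does not apply here, because even a rare shortcut scatters with strength of order one. The second is the resonant delocalization of Aizenman and Warzel [9], which reaches Lifshitz tails but requires a random potential with a regular density. Purely geometrical disorder can in fact destroy all absolutely continuous spectrum on a supercritical tree [10]. This happens even though the *averaged* density of states keeps an absolutely continuous part, as Bordiga, Cipolloni and Salvi showed [11].

We prove that extended states persist throughout the band of a small-world lattice, with no restriction on the disorder or the dimension. Section II defines the model and states the results, and Section III sets up the cavity equations. The sum rule is derived in Section IV. Sections V and VI show that the resolvent cannot be real in the band. Section VII bounds its moments and draws the consequences for eigenmodes.

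## II. The small-world lattice and its spectrum

### A. The model

Let $\mathcal D\subset\mathbb Z^d\setminus\{0\}$ be a finite symmetric set generating $\mathbb Z^d$, and join $x$ to $x+e$ for $e\in\mathcal D$. Write $|x|$ for the graph distance to the origin and $B_r=\{|x|\le r\}$. The Laplacian of this lattice and its dispersion relation are
$$Lu(x)=\sum_{e\in\mathcal D}\big(u(x)-u(x+e)\big),\qquad \varepsilon(k)=\sum_{e\in\mathcal D}(1-\cos k\cdot e).$$
The *band* is the range $[0,\lambda_{\max}]$ of $\varepsilon$.

The graph $\mathcal S_N$ is this lattice on a cubic torus of $N$ sites, with each other pair of sites joined by a *shortcut* independently with probability $q/N$. The model of [2] is $d=1$, $\mathcal D=\{\pm1,\dots,\pm K\}$, with eigenvalues divided by $2K$.

A ball of fixed radius in $\mathcal S_N$ contains finitely many shortcuts, whose far ends are uniform and hence far apart on the torus. So $\mathcal S_N$ converges locally to the following rooted graph $\mathcal S$ (compare [5]). Take a copy of $\mathbb Z^d$, the *root sheet*, rooted at $0$. Give each site $x$ an independent Poisson number $n_x$ of shortcuts, of mean $q$. Each shortcut leads to the root of an independent copy of $\mathcal S$, called a *branch*.

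### B. Spectral quantities

The Laplacian $H$ of $\mathcal S$ is essentially self-adjoint on finitely supported functions, as on any locally finite graph [12]. For $z=\lambda+i\eta$ in the upper half-plane $\mathbb H$, and $x,y$ in the root sheet, put
$$G_{xy}(z)=\langle\delta_x,(H-z)^{-1}\delta_y\rangle,\qquad g(z)=G_{00}(z)=\int\frac{\sigma(ds)}{s-z}.$$
The density of states $p(\lambda)=\pi^{-1}\lim_{\eta\to0}\mathbb E\,\mathrm{Im}\,g(\lambda+i\eta)$ exists for almost every $\lambda$. We write $g^0$ for the value of $g$ at $q=0$.

For any orthonormal eigenbasis $(\lambda_e,w_e)$ of the Laplacian of $\mathcal S_N$, the inverse participation ratios are $w_e^4=\sum_j|w_{j,e}|^4$.

### C. Results

**Theorem.** *Let $d$, $\mathcal D$ and $q>0$ be arbitrary. For Lebesgue almost every $\lambda\in[0,\lambda_{\max}]$ and every $m\ge1$,*
$$\sup_{0<\eta\le1}\mathbb E\Big[\,|g(\lambda+i\eta)|^m+\big(\mathrm{Im}\,g(\lambda+i\eta)\big)^{-m}\Big]<\infty.\tag{1}$$

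**Corollary.** *(i) There is a non-random set $\Sigma$ of full measure in the band such that, almost surely, the spectral measure of every vertex is equivalent to Lebesgue measure on $\Sigma$. In particular, $[0,\lambda_{\max}]$ lies in the absolutely continuous spectrum of $H$.*

*(ii) For every open interval $J\ne\emptyset$ in the band and every $\epsilon>0$,*
$$\liminf_{N\to\infty}\frac1N\,\mathbb E\,\#\{e:\lambda_e\in J,\ w_e^4\le\epsilon\}\ \ge\ \int_Jp(\lambda)\,d\lambda\ >\ 0 .$$

### D. Plane waves and heuristic picture

Put a plane wave $e^{\pm ik\cdot x}$ on every sheet, with phases chosen to agree at the two ends of each shortcut. No shortcut then carries a current, and we obtain an exact bounded solution of $H\psi=\varepsilon(k)\psi$ for every $q$.

Pairing such waves with the resolvent suggests that the sum of the absolute values of its currents grows from one generation of sheets to the next. Growth of this kind causes delocalization in [9]. Two obstacles stand between this picture and a proof. The resolvent need not be summable over a sheet, and the disorder is discrete, so that nothing guarantees resonances. They are removed in Sections IV and V respectively.

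## III. Theoretical framework

Constants $c,C>0$ may depend on the model and on $\lambda$, but not on $\eta$ or on the number of generations.

### A. Cavity equations

Enumerate $\mathbb Z^d$ by non-decreasing $|x|$, and label the shortcuts of the root sheet $i=1,2,\dots$ accordingly. Shortcut $i$ joins the site $x_i$ to the root $o_i$ of a branch. The root resolvents $g_i$ of the isolated branches are independent copies of $g$.

Let $\psi=(H-z)^{-1}\delta_0$. Call $u$ its restriction to the root sheet and $a_i=\psi(x_i)-\psi(o_i)$ the *current* through shortcut $i$. On branch $i$, $\psi$ equals $a_i$ times the resolvent of the branch applied to $\delta_{o_i}$. Hence
$$(L-z)u=\delta_0-\sum_ia_i\delta_{x_i},\qquad u(x_i)=(1+g_i)\,a_i,\tag{2}$$
$$\mathrm{Im}\,g=\eta\|\psi\|^2=\eta\|u\|^2+\sum_i|a_i|^2\,\mathrm{Im}\,g_i.\tag{3}$$

A shortcut is a rank-one perturbation. If $G^i$ is the resolvent without shortcut $i$, and $x=x_i$, then
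$$G_{yy'}=G^i_{yy'}-\frac{G^i_{yx}G^i_{xy'}}{1+g_i+G^i_{xx}},\qquad a_i=\frac{G^i_{0x}}{1+g_i+G^i_{xx}}.\tag{4}$$
Introduce the Möbius map
$$M^x(t)=G_{00}-\frac{G_{0x}^2}{1+t+G_{xx}},$$
and let $M_i$ be the map $M^{x_i}$ built from $G^i$. It does not depend on branch $i$, and
$$g=M_i(g_i),\qquad M_i'(g_i)=a_i^2.\tag{5}$$
We identify Möbius maps with matrices of determinant one, up to sign.

By the Mecke formula for Poisson processes, a sum over $i$ under the expectation equals $q\sum_x$ applied to the graph with one extra independent branch at $x$. In particular, almost sure properties of $G$ hold for every $G^i$.

### B. Generic energies

**Lemma 1.** *Almost every $\lambda$ in the band is generic in the following sense, where resolvents are evaluated at $\lambda+i0$.*

*(a) Almost surely, $1+g$ and all $G_{xy}$ are finite and nonzero. Moreover $G_{xy}G_{0y'}\ne G_{xy'}G_{0y}$ whenever $|y-x|<|y|$ and $|y'|<|y'-x|$.*

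*(b) $\mathbb E\log\|M_1\|<\infty$.*

*(c) $\lambda$ is a regular value of $\varepsilon$, and $g^0(\lambda+i0)\in\mathbb H$. Moreover $\lambda=\varepsilon(k)$ for some $k$ with*
$$|\sin k\cdot x|\ge c|x|^{-d-1}\qquad(x\ne0).\tag{6}$$

*(d) If $g$ is almost surely real, its law has full support.*

*Proof.* (a) Since $H\ge0$, the function $\zeta\langle\varphi,(H-\zeta^2)^{-1}\varphi\rangle$ maps $\mathbb H$ to $\mathbb H$ and has modulus at most $\|\varphi\|^2$ at $\zeta=i$. Map $\mathbb H$ to the disc. By Smirnov's theorem and polarization, $\zeta G_{xy}(\zeta^2)$ lies in the Hardy space $H^{1/2}$ with bounded norm. Products of two such functions lie in $H^{1/4}$. A nonzero function $f$ in these spaces has finite nonzero boundary values almost everywhere, and $\int\log|f|\,d\kappa\ge\log|f(i)|$, where $\kappa$ is the standard Cauchy law [13].

As $s\to+\infty$, the moment expansion gives $G_{xy}(-s)\sim n_{xy}s^{-|x-y|-1}$, where $n_{xy}\ge1$ counts shortest paths. So none of $1+g$, $G_{xy}$ and $G_{xy}G_{0y'}-G_{xy'}G_{0y}$ vanishes identically. Fubini's theorem gives (a).

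(b) The entries of $(H+1)^{-1}$ are nonnegative. The resolvent equation then gives $G_{0x}(-1)\ge\prod_y(1+\deg y)^{-1}$, with $y$ running over a shortest path from $0$ to $x$. The entries of $G_{0x}M^x$ are polynomials in $G_{00},G_{0x},G_{xx}$. Hence
$$\int\log\|M^x(\lambda=\zeta^2)\|\,\kappa(d\zeta)\le C+\sum_y\log(1+\deg y).$$
The sites preceding $x$ carry no shortcut with probability at most $e^{-q|x|}$. By the Mecke formula and Cauchy–Schwarz,
$$\int\mathbb E\log\|M_1\|\,d\kappa\le C\sum_x(1+|x|)\,e^{-q|x|/2}<\infty .$$

(c) Almost every $\lambda$ is regular by Sard's theorem. Near a regular value in the band, the image of $dk$ under $\varepsilon$ has a density bounded below. This gives $\mathrm{Im}\,g^0>0$. It also shows that a set of $k$ of full measure meets almost every level set. Condition (6) holds for almost every $k$ by the Borel–Cantelli lemma.

(d) We use value distribution, in the spirit of [14]. Let $\mathrm{hm}(z,I)$ be the harmonic measure of $I$ seen from $z$. Fix a closed interval $I$ with distinct rational ends. Let $S_I$ be the set of energies in the band at which $g\in\mathbb R\setminus I$ almost surely.

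The event $\mathcal E_r$ that $B_r$ carries no shortcut has positive probability. So the bounded harmonic function $\mathbb E[\mathrm{hm}(g(z),I)\mid\mathcal E_r]$ vanishes on $S_I$, and is at most $\mathrm{hm}(z,\mathbb R\setminus S_I)$.

For fixed $z\in\mathbb H$,
$$g(z)\to g^0(z)\quad\text{uniformly on }\mathcal E_r\text{ as }r\to\infty,\tag{7}$$
because $H$ and $L$ agree on $\mathcal E_r$ on functions supported in $B_r$. Therefore $\mathrm{hm}(g^0(z),I)\le\mathrm{hm}(z,\mathbb R\setminus S_I)$. At almost every point of $S_I$ the right side tends to zero, while by (c) the left side does not. Hence $S_I$ is null. ∎

### C. Real or complex resolvent

Fix a generic $\lambda$. Equations (2), (4) and (5) hold at $\eta=0$, and every $a_i$ is nonzero. If $\mathrm{Im}\,g>0$ with positive probability, then almost surely some $\mathrm{Im}\,g_i>0$, and (3) gives $\mathrm{Im}\,g>0$ almost surely. The only alternative is

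> **(R)** $g(\lambda+i0)$ is almost surely real.

We shall show that (R) is impossible.

Under (R), the matrix $\mathrm{Im}\,G$ is nonnegative with zero diagonal. So all $G_{xy}$ are real and $M^x\in\mathrm{PSL}_2(\mathbb R)$. Let $\mu$ be the law of $g$, and define a measure on the group by
$$\mathcal L=q\sum_x\mathrm{Law}(M^x).$$
For a sheet $v$ reached through $n$ successive shortcuts, let $M_v$ be the composition of their maps, so that $g=M_v(g_v)$. The Mecke formula gives, for $f\ge0$,
$$\mathbb E\sum_{v\text{ of generation }n}f(M_v,g_v)=\iint f(M,t)\,\mathcal L^{*n}(dM)\,\mu(dt).\tag{8}$$

## IV. Sum rule for the currents

In this section $X\subset\mathbb Z^d$ contains each site independently with probability $\varrho>0$. We put $\Phi(x)=\cos k\cdot x$, with $k$ as in (6). Distances compared with $\ell$ are taken in the sup norm.

### A. Reconstruction from a random set of sites

Given $\ell$ and $\Lambda$, call $x$ *good* if there is a function $\varphi_x$, supported within distance $\ell$ of $x$ and bounded by $\Lambda$, such that $(L-\lambda)\varphi_x-\delta_x$ is supported in $X$. We take $\ell$ larger than the range of $\mathcal D$. Pairing $\varphi_x$ with any function $u$ gives, at a good site,
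$$|u(x)|\le C\max|(L-\lambda)u|+C\max_X|u|,\tag{9}$$
where both maxima are over sites within $2\ell$ of $x$.

**Lemma 2.** *There are constants $\ell,\Lambda,\delta>0$ and a function $T:\mathbb Z^d\to\{0,1,2,\dots\}$, determined by $X$, with the following properties.*

*(i) $T(0)=0$, and $T$ changes by at most one along a bond.*

*(ii) If $T$ changes along a bond at $x$, then $x$ is good and $|\Phi|\le1-\delta$ within $2\ell$ of $x$.*

*(iii) For each $m$, the radius of $\{T\le m\}$ has an exponential tail.*

*Proof.* Call $x$ *undetermined* if no $\varphi$ supported within $\ell$ of $x$ has $(L-\lambda)\varphi-\delta_x$ supported in $X\setminus\{x\}$. This event is independent of $\{x\in X\}$. Let $\theta_\ell(\varrho)$ be its probability.

Take a cube $Q$ of $\ell^d$ sites, and let $Q^\circ$ be the set of its sites whose neighbours all lie in $Q$. By Fourier transform, $L-\lambda$ is injective on finitely supported functions. So the quotient $\mathbb R^Q/(L-\lambda)\mathbb R^{Q^\circ}$ has dimension at most $C\ell^{d-1}$.

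For an undetermined $x\in X\cap Q$, the class of $\delta_x$ is not spanned by the classes of the other sites of $X\cap Q$. The classes of these undetermined sites are therefore linearly independent. Taking expectations gives
$$\theta_\ell(\varrho)\le C/(\varrho\ell).$$
Now $X$ can be coupled to contain $n=\lfloor\varrho\ell/2C\rfloor$ independent sets of density $\varrho/n$, so $\theta_\ell(\varrho)\le2^{-n}$. For $\Lambda$ large, depending on $\ell$, a site fails to be good with probability at most $2^{1-n}$.

Tile $\mathbb Z^d$ with blocks of side $\ell$. Call a block *open* if all sites within $\ell$ of it are good and $|\Phi|\le1-\delta$ within $3\ell$ of it. Give a bond passage time one if it has an end in an open block, and zero otherwise. Let $T$ be the first-passage time from the origin. Properties (i) and (ii) follow.

For (iii), consider the at most $3^{dj}$ self-avoiding chains of $j$ touching blocks that start at the origin. The first condition for openness fails with probability $\pi_\ell\le(3\ell)^d2^{1-n}$, which tends to zero as $\ell\to\infty$. The blocks split into $8^d$ classes within which these failures are independent. So the probability that some chain has at least $j/4$ such failures is at most
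$$3^{dj}\,2^j\,\pi_\ell^{\,j/(4\cdot8^d)}\le2^{-j}$$
once $\ell$ is fixed large enough.

By (6), the mutual distances of the sites where $|\Phi|>1-\delta$ tend to infinity as $\delta\to0$. For small $\delta$ and all large $j$, the second condition thus fails on at most $j/4$ blocks of any chain.

Hence, with probability at least $1-2^{-j}$, every chain has at least $j/2$ open blocks. A bond touches at most two blocks, so $T\ge j/4$ beyond distance $(j+1)\ell$ on this event. ∎

### B. Truncation of the plane wave

Assume (R). Let $X$ be the set of sites that carry a shortcut with $|1+g_i|\le1$. It has positive density by Lemma 1(d).

**Lemma 3.** *There is a radius $R$ with an exponential tail, determined by $X$ and by the set of sites carrying shortcuts, such that almost surely*
$$\sum_{i:\,|x_i|\le R}|a_i|>1.\tag{10}$$

*Proof.* Put $\chi=(1-T/m)_+$ and $f=(L-\lambda)(\chi\Phi)$. Since $(L-\lambda)\Phi=0$,
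$$f(x)=\sum_{e\in\mathcal D}\big(\chi(x)-\chi(x+e)\big)\Phi(x+e).$$
Thus $|f|\le|\mathcal D|/m$, and $f$ is supported on sites described by Lemma 2(ii). Define the finitely supported function
$$\Psi=\chi\Phi-\sum_xf(x)\varphi_x .$$
Then $(L-\lambda)\Psi$ is supported in $X$. Both $(L-\lambda)\Psi$ and $\Psi-\chi\Phi$ are bounded by $C/m$, and both vanish where $|\Phi|>1-\delta$. For a large fixed $m$ we obtain
$$\Psi(0)=1,\qquad|\Psi|+|(L-\lambda)\Psi|\le1 .$$

Pairing (2) with $\Psi$ gives
$$1=\sum_ia_i\Psi(x_i)+\sum_{x\in X}u(x)\,(L-\lambda)\Psi(x).$$
At each $x\in X$ some shortcut has $|u(x)|\le|a_i|$. Hence $\sum|a_i|\ge1$ over the smallest ball containing the $3\ell$-neighbourhood of $\{T\le m\}$. Enlarge this ball until it contains a further shortcut. The inequality becomes strict, and the radius keeps an exponential tail. ∎

## V. Distribution of a real resolvent

Throughout this section we assume (R) and show that the recursion produces a regular distribution by itself. Fourier decay followed by convolution was used for this purpose on Galton–Watson trees in [11], under a power moment of the random matrices. Only the logarithmic moment of Lemma 1(b) is available here, so we obtain the decay from two other results.

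**Fact A** (Furstenberg, see [15]; Hochman and Solomyak, and Theorems 1 and 2 of Lessa [16]). *Let $M$ be random in $\mathrm{PSL}_2(\mathbb R)$, with $\mathbb E\log\|M\|<\infty$ and with support generating the group. Then $M$ has a unique stationary probability $\mu$ on the projective line. There is $\alpha\in(0,1]$ such that $\log\mu([t-r,t+r])/\log r\to\alpha$ as $r\to0$, for $\mu$-almost every $t$.*

**Fact B** (Bourgain; Orponen, de Saxcé and Shmerkin [17]). *Let $0<s<1$ and $ns>1$. There are $\epsilon,\beta>0$ such that the following holds for large $|\xi|$. If $Y_1,\dots,Y_n\in[-1,1]$ are independent, and their laws $\nu_j$ have energies $\iint|y-y'|^{-s}\,d\nu_j\,d\nu_j\le|\xi|^\epsilon$, then $|\mathbb E\,e^{i\xi Y_1\cdots Y_n}|\le|\xi|^{-\beta}$.*

### A. Existence of a density

**Lemma 4.** *The law $\mu$ is absolutely continuous. The density of $1/g$ is bounded below by a positive continuous function.*

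*Proof.* Since $g=M_1(g_1)$ with $M_1$ and $g_1$ independent, $\mu$ is stationary for $M_1$. For a shortcut at the origin,
$$\frac1{M^0(t)}=\frac1g+\frac1{1+t},\qquad M^0=\begin{pmatrix}1&0\\1/g&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}.\tag{11}$$
We have $\mathbb E[f(M_1);x_1=0]=q\,\mathbb E[f(M^0)/(1+n_0)]$. By Lemma 1(d), the support of $M_1$ therefore contains the matrices (11) with any real number in place of $1/g$. These generate the group, so Fact A applies. Its dimension statement also holds for the law $\nu$ of $V=1/(1+g)$.

Let $\tilde g$ be the root resolvent with the shortcuts at the origin removed. Applying (11) to each of them gives
$$V=f(\tau+V_1+\dots+V_{n_0}),\qquad f(y)=1-\frac1y,\qquad\tau=1+\frac1{\tilde g}.\tag{12}$$
Here $\tau$, $n_0$ and the $V_j$ are independent, and the $V_j$ have law $\nu$.

Take $s=\alpha/2$, $n>1/s$, and $\gamma=\min(\alpha/4,\epsilon/7)$. By Egorov's theorem there is a compact set $A$ with $\nu(A)>0$ and
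$$cr^{\alpha+\gamma}\le\nu([v-r,v+r])\le Cr^{\alpha-\gamma}\qquad(v\in A,\ r\le1).$$
As $\nu|_A$ has no atoms, we can shrink $A$ and choose a compact interval $I$ with $\mathbb P(\tau\in I)>0$ and $0\notin I+n\,\mathrm{conv}A$. Let $\nu'$ be the law of (12) conditioned on $n_0=n$, $\tau\in I$ and all $V_j\in A$. Then $\nu\ge c\nu'$.

We estimate the Fourier transform of $\nu'$ by a linearization in the spirit of [18]. For large $|\xi|$, cut $\mathbb R$ into intervals of length $r=|\xi|^{-1/(n+1/2)}$. At most $Cr^{-\alpha-\gamma}$ of them meet $A$. So, outside an event of probability $O(r^\gamma)$, each $V_j$ falls in an interval $I_j$ with $\nu(A\cap I_j)\ge r^{\alpha+2\gamma}$. Condition on $\tau$ and on such intervals.

Let $V_j^0,V_j^1$ be independent copies of the conditioned $V_j$, and put $Y_j=(V^1_j-V^0_j)/r$. Then $\mathbb P(|Y_j-y|\le h)\le Cr^{-3\gamma}h^{\alpha-\gamma}$, so the energy of $Y_j$ is at most $Cr^{-3\gamma}$. Cauchy–Schwarz in each of the $n$ variables gives $|\mathbb E\,e^{i\xi V}|^{2^n}\le\mathbb E\,e^{i\xi\Delta}$, where
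$$\Delta=\sum_{\omega\in\{0,1\}^n}(-1)^{n-|\omega|}f\Big(\tau+\sum_jV_j^{\omega_j}\Big)=f^{(n)}(y_0)\,r^nY_1\cdots Y_n+O(r^{n+1}).$$
Here $y_0$ is any fixed possible value of $\tau+\sum V_j$, and $|f^{(n)}(y_0)|$ lies between two positive constants.

The remainder contributes $O(|\xi|r^{n+1})=O(r^{1/2})$. The main term has frequency of order $r^{-1/2}$, and $3\gamma<\epsilon/2$, so Fact B bounds its contribution by $Cr^{\beta/2}$. Altogether, $|\widehat{\nu'}(\xi)|\le C|\xi|^{-c}$.

Some convolution power $\nu'^{*m}$ therefore has a bounded continuous density. The law of $1/g=1/\tilde g+\sum V_j$ dominates a multiple of $\mathrm{Law}(1/\tilde g)*\nu*\nu'^{*m}$. Since $\nu$ has full support, this measure has a continuous positive density.

In particular, the absolutely continuous part $\mu_{ac}$ of $\mu$ is nonzero. Its averaged image under $M_1$ is absolutely continuous, is dominated by $\mu$, and has the same mass. So $\mu_{ac}$ is stationary, and uniqueness gives $\mu=\mu_{ac}$. ∎

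### B. Regularity of the Möbius maps

**Lemma 5.** *On every compact set, $\mathcal L^{*6}$ dominates a positive multiple of Haar measure.*

*Proof.* A fixed conjugation turns (11) into $P_a=\begin{pmatrix}0&1\\-1&a\end{pmatrix}$ with $a=2+1/g$. The map
$$(a,b,c)\mapsto P_aP_bP_c=\begin{pmatrix}-b&bc-1\\1-ab&abc-a-c\end{pmatrix}$$
is a diffeomorphism from $\{b\neq0\}$ onto an open subset of $\mathrm{SL}_2(\mathbb R)$ of full Haar measure. By Lemma 4, $\mathcal L^{*3}$ dominates an almost everywhere positive density, which we may take bounded and integrable. Its convolution square is continuous and positive. ∎

**Lemma 6.** *For each $x\ne0$, $\sup_t\mathbb P(M^x(t)\in Y)\to0$ as $\kappa(Y)\to0$. For $x=0$ the same holds over $|1+t|\ge\delta'$, for any $\delta'>0$.*

*Proof.* A Möbius map of norm at most $\Lambda'$ distorts $\kappa$ by a factor at most $\Lambda'^2$. By Lemma 4, the images of $\mu$ under such maps are uniformly absolutely continuous. With (11), this settles the case $x=0$.

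Let $x\neq0$, and let $j$ be the first shortcut at a site $y$. Form the $3\times3$ matrix
$$(G^j_{ab})_{a,b=0,x,y}+\mathrm{diag}(0,\ 1+t,\ 1+g_j).$$
By (4), $M^x(t)$ is its determinant divided by its lower $2\times2$ minor. Thus $M^x(t)=N_{y,t}(g_j)$, where $N_{y,t}$ is a Möbius map independent of $g_j$, with entries affine in $t$. By Jacobi's identity, its determinant before normalization is
$$\big[G^j_{0y}(1+t+G^j_{xx})-G^j_{0x}G^j_{xy}\big]^2 .$$
So $N_{y,t}$ degenerates at a single point $t_y$ of the projective line. By (4), this point has the same expression in $G$ as in $G^j$:
$$1+t_y=G_{0x}G_{xy}/G_{0y}-G_{xx}.$$

Since $|nx|\to\infty$, infinitely many multiples $y$ of $x$ satisfy $|y-x|<|y|$, and infinitely many multiples $y'$ satisfy $|y'|<|y'-x|$. Choose the first of each kind that carries a shortcut. Lemma 1(a) gives $t_y\ne t_{y'}$. By compactness,
$$\Lambda_*=\sup_t\min(\|N_{y,t}\|,\|N_{y',t}\|)<\infty\quad\text{almost surely}.$$
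Therefore, for all $t$,
$$\mathbb P(M^x(t)\in Y)\le\mathbb P(\Lambda_*>\Lambda')+2\sup_{\|N\|\le\Lambda'}\mu(N^{-1}Y).$$
Let $\kappa(Y)\to0$ and then $\Lambda'\to\infty$. ∎

## VI. Resonances

We still assume (R). Let $e_t$ be the unit vector along $(t,1)$, and consider Harish-Chandra's function
$$\Xi(M)=\int\frac{\kappa(dt)}{\|Me_t\|}=\int\Big|M'(t)\,\frac{1+t^2}{1+M(t)^2}\Big|^{1/2}\kappa(dt).$$
Under $\kappa$ the direction of $e_t$ is uniform. Hence
$$\Xi(M)\le C\,\frac{1+\log\|M\|}{\|M\|},\qquad\int_{\mathrm{SO}(2)}\Xi(MO\tilde M)\,dO=\Xi(M)\,\Xi(\tilde M).\tag{13}$$
We show that $\Xi_n=\int\Xi\,d\mathcal L^{*n}$ is both bounded and unbounded.

### A. Upper bound from the stability of the real solution

The first step below is a rigorous form of the stability condition of [6].

**Proposition 7.** $\sup_n\Xi_n<\infty$.

*Proof.* Let $\mathcal O\subset\mathbb H$ be the open hyperbolic disc of radius one around $g^0(\lambda+i0)$. Let $0\le F\le1$ be continuous with $\{F>0\}=\mathcal O$. We claim that, for every $n$,
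$$\inf_{\omega\in\overline{\mathcal O}}\int F(M\omega)\,\mathcal L^{*n}(dM)\le1.\tag{14}$$

Suppose not. Give each sheet an address, namely the sites and ranks of the shortcuts leading to it. By (8), monotone convergence and compactness, there is a finite set $\Gamma$ of addresses of generation $n$ with
$$\min_{\omega\in\overline{\mathcal O}}\sum_{v\in\Gamma}\mathbb E[F(M_v\omega);\,v\text{ exists}]>1.\tag{15}$$

Take $z=\lambda+i\eta$ and $P_\eta=\mathbb P(g(z)\in\mathcal O)$. By (R), $P_\eta\to0$ as $\eta\to0$. By (7), $P_\eta>0$ for small $\eta>0$.

The events "$v$ is the only existing sheet of $\Gamma$ with $g_v(z)\in\mathcal O$" are disjoint. Given that $v$ exists, $g_v(z)$ has the law of $g(z)$. It is independent of the other $g_{v'}(z)$ and of the map $M_v^z$ computed at $z$. Since $g(z)=M^z_v(g_v(z))$,
$$P_\eta\ge\mathbb EF(g(z))\ge P_\eta\Big(\min_{\omega\in\overline{\mathcal O}}\sum_{v\in\Gamma}\mathbb E[F(M^z_v\omega);\,v\text{ exists}]-|\Gamma|^2P_\eta\Big).$$
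Almost surely $M_v^z\to M_v$ uniformly on $\overline{\mathcal O}$. Dividing by $P_\eta$ and letting $\eta\to0$ contradicts (15). This proves (14).

By Lemma 5, $\int F(M\omega)\,\mathcal L^{*6}(dM)$ is bounded below for $\omega$ in any compact set. So (14), applied to $n+6$, gives
$$\sup_n\mathcal L^{*n}(\mathcal K)<\infty\quad\text{for every compact }\mathcal K.\tag{16}$$

Let $\mathcal A_j=\{e^j\le\|M\|<e^{j+1}\}$ and take $M,\tilde M\in\mathcal A_j$. Up to rotations on both sides, $M=\mathrm{diag}(\|M\|,\|M\|^{-1})$ and $\tilde M=\mathrm{diag}(\|\tilde M\|^{-1},\|\tilde M\|)$. Then $\|MU\tilde M\|\le C$ whenever $\|U\|\le2$ and $|U_{12}|\le e^{-2j}$. These $U$ have Haar measure at least $ce^{-2j}$. Lemma 5 and (16), applied to $2n+6$, give
$$e^{-2j}\,\mathcal L^{*n}(\mathcal A_j)^2\le C .$$
With (13), this yields
$$\Xi_{n,J}:=\int_{\log\|M\|\le J}\Xi\,d\mathcal L^{*n}\le C(1+J)^2\quad\text{for all }n,J.$$

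It remains to remove the cutoff. Haar measure on $\{\|U\|\le2\}$ is invariant under rotations on both sides. Inserting it between $m$ blocks of $n$ steps, and using Lemma 5 and (13), we get
$$(c\,\Xi_{n,J})^m\le\Xi_{m(n+6),\,m(J+1)}\le C\big(1+m(J+1)\big)^2 .$$
Letting $m\to\infty$ gives $\Xi_{n,J}\le1/c$ for all $n$ and $J$. ∎

### B. Lower bound from the sum rule

By (10) the total current grows with the generation. We must show that this growth is not carried only by atypical values of $g_v$.

**Proposition 8.** $\sup_n\Xi_n=\infty$.

*Proof.* Let $Z$ be the sum in (10), and define the weights
$$b_i=|a_i|\,\mathbf 1(|x_i|\le R)\,\min(1,2/Z).$$
Then $b_i\le|a_i|$ and $1<\sum b_i\le2$. The kernel
$$\mathsf K(t,\cdot)=\mathbb E\Big[\sum_ib_i\,\delta_{g_i}\ \Big|\ g=t\Big]$$
has total mass $\zeta(t)\in(1,2]$. We have $\mu\mathsf K\ll\mu$, so null sets play no role. Let $(t_n)$ be the Markov chain with kernel $\mathsf K/\zeta$ and initial law $\mu$.

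By (4), $g$ and all the weights depend on branch $i$ only through $g_i$. Given $g_i$, that branch is therefore independent of them. By induction, $\mu(dt)\mathsf K^n(t,dt')$ is the expected sum of the point masses at $(g,g_v)$ over generation $n$, each multiplied by the weights along the path to $v$. By (5), the product of these weights is at most $|M_v'(g_v)|^{1/2}$.

For large $\Lambda'$, define the set of typical values
$$A=\Big\{t:\ |t|\le\Lambda',\ \frac{d\mu}{d\kappa}(t)\le\Lambda',\ \zeta(t)\ge1+\frac1{\Lambda'}\Big\}.$$
By Lemma 4, $\mu$ and $\kappa$ are equivalent, so both give vanishing mass to $A^c$ as $\Lambda'\to\infty$. From (8),
$$\Theta_n:=\mathbb E\Big[\mathbf 1_A(t_0)\mathbf 1_A(t_n)\prod_{j<n}\zeta(t_j)\Big]=\int_A\mathsf K^n(t,A)\,\mu(dt)\le C(\Lambda')\,\Xi_n.\tag{17}$$

To see that the chain visits $A$ often, we read it backwards. The Mecke formula gives $\mu(dt)\mathsf K(t,dt')=\mu(dt')\mathsf K^*(t',dt)$, where $\mathsf K^*$ is computed with an extra shortcut at $x$ whose branch has the value $t'$.

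The radius $R$ depends only on whether each site carries no shortcut, belongs to $X$, or neither. All three states have positive probability. So the extra shortcut multiplies the probability of $\{R\ge|x|\}$ by at most a constant, and
$$\mathsf K^*(t',Y)\le2q\sum_x\min\Big(Ce^{-c|x|},\ \mathbb P(M^x(t')\in Y)\Big).\tag{18}$$
In particular, $\mathsf K^*(t',\mathbb R)\le C_0$ for some $C_0\ge1$.

With $I=(-1-\delta',-1+\delta')$,
$$(\mathsf K^*)^2(t',A^c)\le C_0\sup_t\mathsf K^*(t,I)+C_0\sup_{t\notin I}\mathsf K^*(t,A^c).$$
The first term tends to zero with $\delta'$, by (18). Indeed, Lemma 6 handles $x\neq0$, while for $x=0$ we use (11) and the fact that $1/g$ has no atoms. For fixed $\delta'$, the second term tends to zero as $\Lambda'\to\infty$, by Lemma 6. We can thus fix $\Lambda'$ so that
$$\mu(A)\ge\tfrac34,\qquad\sup_{t'}(\mathsf K^*)^2(t',A^c)\le\epsilon_0:=(8C_0^2)^{-2}.$$

Since $\mathsf K/\zeta\le\mathsf K$, the probability that at least half of $t_0,t_2,\dots,t_{2m-2}$ lie outside $A$ is at most
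$$2^m\,C_0^{2m}\,\epsilon_0^{m/2}=4^{-m}.$$
So, with probability at least $1/2$, the chain starts in $A$ and visits it more than $m/2$ times before time $2m$. Keeping only the last visit,
$$\sum_{n<2m}\Theta_n\ge\tfrac12\,(1+1/\Lambda')^{m/2-1}.$$
By (17), $\Xi_n$ is unbounded. ∎

Propositions 7 and 8 contradict each other, so (R) is false. By Section III.C, at every generic energy,
$$\mathrm{Im}\,g(\lambda+i0)>0\quad\text{almost surely}.\tag{19}$$

## VII. Extended states

### A. Moments of the resolvent

We now prove (1) at a generic $\lambda$. The idea, used on trees in [19], is that a small imaginary part requires two independent rare events.

Write $y=\mathrm{Im}\,g(\lambda+i\eta)$, $y_i=\mathrm{Im}\,g_i(\lambda+i\eta)$, and
$$h(\theta)=\sup_{0<\eta\le1}\mathbb P(y<\theta).$$
By (19), $g(\lambda+i\eta)$ almost surely stays in a compact subset of $\mathbb H$ for $0<\eta\le1$. So $h(0+)=0$. Moreover, for some constant $b$, the sites carrying a shortcut with $|1+g_i|\le b$ and $y_i\ge1/b$ have a density bounded below uniformly in $\eta$. Thin them independently to a set $X$ of fixed density, and apply Lemma 2. By (2) and (3),
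$$|a_i|\le\sqrt{y/y_i},\qquad\eta|u|\le\sqrt y,\qquad|u|\le C\sqrt y\ \text{ on }X.\tag{20}$$

Fix $m$ larger than the number of bonds with an end within $2\ell$ of a given site. For $\theta\le1$ and large $r$, let $\mathcal G$ be the event that:

- $B_r$ contains the $3\ell$-neighbourhood of $\{T\le m\}$;
- $B_r$ carries at most $2q|B_r|$ shortcuts;
- at most one of these shortcuts has $y_i<\theta$.

Then
$$\mathbb P(\mathcal G^c)\le\Pi:=C\big(e^{-cr}+r^{2d}h(\theta)^2\big).$$
Denote the exceptional shortcut by $*$, and put $a_*=0$ and $x_*=0$ if there is none.

The sets $\{T\le j\}$, $0\le j\le m$, have disjoint sets of boundary bonds. For one of them, $\Omega$, the ends of the boundary bonds are farther than $2\ell$ from $x_*$. By Lemma 2(ii) these ends are good. They are also farther than $2\ell$ from the origin, where $\Phi=1$. On $\mathcal G$, equations (2), (9) and (20) give $|u|\le Cr^d\sqrt{y/\theta}$ at these sites. Consequently
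$$(L-\lambda)(\mathbf 1_\Omega u)=\delta_0-\tilde a\,\delta_{x_*}+f,\qquad\|f\|_1\le Cr^{2d}\sqrt{y/\theta},\tag{21}$$
where $\tilde a=a_*\mathbf 1_\Omega(x_*)$.

We also need, for $\varphi$ supported in $B_r$,
$$\|\varphi\|_2\le Cr^d\,\|(L-\lambda)\varphi\|_2.\tag{22}$$
To see this, note that $|\hat\varphi|^2\le Cr^d\|\varphi\|_2^2$. Since $\lambda$ is a regular value, the set $\{|\varepsilon-\lambda|<cr^{-d}\}$ carries at most half of the mass of $|\hat\varphi|^2$ when $c$ is small.

Put $\theta'=\theta r^{-6d-6}$, and suppose that $\mathcal G$ holds with $y<4\theta'$. Then $\|f\|_1\le Cr^{-d-3}$. Pairing (21) with $e^{\pm ik\cdot x}$ gives
$$|1-\tilde a\,e^{\pm ik\cdot x_*}|\le Cr^{-d-3}.$$
So the exceptional shortcut exists. By (6), $x_*=0$, and $|a_*-1|\le Cr^{-d-3}$. Then (21) and (22) give $|g|\le1/8$ for large $r$. From (2) and (3), $|1+g_*|\le1/4$ and $y_*\le4y$.

It follows first that $\mathbb P(y<4\theta',\,|g|>1/2)\le\Pi$. Next, on $\mathcal G\cap\{y<\theta'\}$, some shortcut at the origin has $y_i<4\theta'$ and $|g_i|>1/2$. This has probability at most $q\Pi$. Therefore
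$$h(\theta r^{-6d-6})\le C\big(e^{-cr}+r^{2d}h(\theta)^2\big).\tag{23}$$

Take $s_n=(3/2)^ns_0$ with $s_0$ large, and $r_n=\lceil2s_n/c\rceil$. Choose $\theta_0\le1$ with $h(\theta_0)\le e^{-s_0}$, and put $\theta_{n+1}=\theta_nr_n^{-6d-6}$. By induction, (23) gives $h(\theta_n)\le e^{-s_n}$, whereas $\log(1/\theta_n)=O(n^2)$. So $h(\theta)$ decays faster than any power of $\theta$. This bounds the negative moments in (1).

Finally, take $\theta=1/r$. On $\mathcal G$, if there is no exceptional shortcut, (21) and (22) give
$$|g|\le Cr^d\big(1+r^{2d}\sqrt{r|g|}\big),$$
and hence $|g|\le Cr^{6d+1}$. Thus
$$\mathbb P\big(|g|>Cr^{6d+1}\big)\le Ce^{-cr}+Cr^dh(1/r).$$
The right side decays faster than any power of $r$. This completes the proof of the Theorem. ∎

### B. Spectral type and inverse participation ratios

*Proof of the Corollary.* (i) Let $\Sigma$ be a Borel set of generic energies of full measure in the band. The singular part of $\mathbb E\sigma$ is carried by the energies where $\mathbb E\,\mathrm{Im}\,g(\lambda+i\eta)\to\infty$. By (1), $\mathbb E\sigma$ is therefore absolutely continuous on $\Sigma$.

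By uniform integrability, its density there is $p(\lambda)=\pi^{-1}\mathbb E\,\mathrm{Im}\,g(\lambda+i0)$. This is also the density of $\mathbb E\sigma_{ac}$. Hence $\sigma_{sing}(\Sigma)=0$ almost surely. By (19) and Fubini's theorem, the density of $\sigma_{ac}$ is almost surely positive almost everywhere on $\Sigma$. A local limit of uniformly rooted finite graphs is unimodular, so an almost sure property of its root holds at every vertex [20].

(ii) Given $\delta'>0$, part (i) and the regularity of measures provide a continuous $0\le f\le1$, supported in $J$, with
$$\mathbb E\int f\,d\sigma\ge\int_Jp-\delta',\qquad\mathbb E\int f\,d\sigma_{sing}\le\delta'.$$
Let $\sigma_j$ be the spectral measure of site $j$ in $\mathcal S_N$. For any $t>0$,
$$\frac1N\sum_ef(\lambda_e)\,w_e^4\le\frac1N\sum_j\iint f(s)\,e^{-t|s-s'|}\,\sigma_j(ds)\,\sigma_j(ds').$$

Local convergence and essential self-adjointness imply that, for uniform $j$, $\sigma_j$ converges in law to $\sigma$ [21]. As $N\to\infty$ and then $t\to\infty$, the expectation of the right side tends to $\mathbb E\sum_sf(s)\,\sigma(\{s\})^2\le\delta'$.

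The number of modes counted in (ii) is at least $\sum_ef(\lambda_e)(1-w_e^4/\epsilon)$. So the lower limit is at least $\int_Jp-\delta'-\delta'/\epsilon$. Let $\delta'\to0$. ∎

## VIII. Summary and conclusion

Extended states fill the band of the underlying lattice, whatever the density of shortcuts and the dimension. For the ring this proves the extended phase observed in [2] at all energies where it overlaps the band. It also shows that this phase continues through the pseudo-gap down to $\lambda=0$.

The pure lattice acts through its plane waves. They remain exact solutions in the presence of shortcuts, and they force the sum rule (10) in almost every realization. No small parameter and no continuous disorder are needed.

Several points remain open. We have not excluded singular spectrum on the exceptional null set of energies. We obtain no rate for the decay of $w_e^4$, for which the simulations of [2] suggest $1/N$ in the central region. The sum rule is also unavailable above $\lambda_{\max}$. The interval between the band edge and the numerically observed mobility edge is therefore not covered, and it will require another lower bound on the currents.
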